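\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{questions}[theorem]{Questions}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Fixed rings of the $q$-division ring over arbitrary fields]{Fixed Rings of the $q$-Division Ring over Arbitrary Fields, and a Quantum Iskovskikh Criterion}
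\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the fixed ring of $k_q(x,y)$ under a finite group of monomial automorphisms, with arbitrary coefficients, is a $q$-division ring for every field $k$ and every $q\in k^\times$. We prove Fryer's conjecture on the automorphism of order five in the same generality. For $k$ perfect and $q$ not a root of unity, we then decide exactly which finite groups of automorphisms $x\mapsto f(y)x^{\pm1}$, $y\mapsto cy^{\pm1}$ have a $q$-division ring as fixed ring: an associated conic bundle must have at most three degenerate fibres. In particular $\mathbb{Q}_q(x,y)$ has involutions whose fixed rings are not $q$-division rings.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
Let $k$ be a field and $q\in k^\times$. We write $D$, $D_q$ or $k_q(x,y)$ for the division ring of fractions of the quantum plane $k_q[x,y]$, in which $xy=qyx$. A \textit{$q$-division ring} will mean a $k$-algebra isomorphic to $D_p$ for some $p\in k^\times$.

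These rings appear in Artin's conjectural list of function fields of non-commutative surfaces \cite{Artin}, among the division rings of Ore extensions of function fields of curves. This leads to a quantum form of Noether's problem: if $G$ is a finite group of automorphisms of $D$, is $D^G$ a $q$-division ring? Alev and Dumas answered this positively for groups acting on $k_q[x,y]$, in characteristic zero with $q$ not a root of unity \cite[Proposition~3.4]{AD}. Stafford and Van den Bergh did so for the involution inverting $x$ and $y$ \cite[\S13.6]{SV}. The result closest to ours is due to Fryer.

\begin{theorem}\cite[Theorem~0.3]{Fryer}\label{fryer}
Let $k$ have characteristic zero.
\begin{enumerate}[(i)]
\item The involution $x\mapsto (y^{-1}-q^{-1}y)x^{-1}$, $y\mapsto -y^{-1}$ has fixed ring isomorphic to $D$.
\item If $k$ contains $\sqrt q$, $\sqrt[3]{q}$ and a primitive cube root of unity, then $D^G\cong D$ for each finite subgroup $G$ of $SL_2(\ZZ)$ in its standard monomial action.
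\end{enumerate}
\end{theorem}

At the end of \cite{Fryer}, Fryer conjectures that the same holds for a certain automorphism $\pi$ of order 5, and asks whether any automorphism of finite order has a fixed ring which is not a $q$-division ring. See also \cite[Chapter~1]{thesis}.

Our first theorem removes every hypothesis on $k$ from part (ii), allows arbitrary coefficients, and proves the conjecture. We call an automorphism \textit{monomial} if it has the form
\[x\mapsto c_1x^iy^j,\quad y\mapsto c_2x^ly^m,\qquad c_1,c_2\in k^\times,\quad im-jl=1,\]
and \textit{diagonal} if it only rescales $x$ and $y$. For $q\neq\pm1$, every automorphism of $k_q[x^{\pm1},y^{\pm1}]$ is monomial.

\begin{theorem}[Theorems~\ref{monomial} and~\ref{five}]\label{mainA}
Let $k$ be any field and $q\in k^\times$ any scalar.
\begin{enumerate}[(i)]
\item If $G$ is a finite group of monomial automorphisms with exactly $d$ diagonal elements, then $D^G\cong D_{q^d}$.
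\item The automorphism $\pi:x\mapsto y$, $y\mapsto x^{-1}(y+q^{-1})$ satisfies $D^\pi\cong D$.
\end{enumerate}
\end{theorem}

The characteristic may divide $|G|$. Part (i) is a quantum analogue of Hajja's theorem \cite{Hajja}.

Our main result determines how far Theorem~\ref{fryer}(i) extends. Let $J$ be the group of all automorphisms
\[x\mapsto f(y)x^{\epsilon},\quad y\mapsto cy^{\epsilon},\qquad f\in k(y)^\times,\ c\in k^\times,\ \epsilon=\pm1.\]
The involutions with $\epsilon=-1$ are the maps
\begin{equation}\label{phi}
\varphi_{a,g}:\ x\mapsto g(y+qay^{-1})\,x^{-1},\quad y\mapsto ay^{-1},\qquad a\in k^\times,\ g\in k(t)^\times.
\end{equation}
For $k$ perfect, Definition~\ref{def_r} attaches an integer $r\geq0$ to $\varphi_{a,g}$. If $\operatorname{char}k\neq2$, then $r$ is the total degree of the primes of $k[t]$ at which the quaternion algebra $(t^2-4qa,\,g)$ ramifies. For a finite group $G\subset J$, let $G^+$ be the subgroup on which $\epsilon=1$. Then $D^{G^+}$ is a $q$-division ring, and any element of $G\setminus G^+$ acts on it by an involution of the form \eqref{phi} (Lemma~\ref{reduction}). We write $r(G)$ for the integer attached to this involution, and set $r(G)=0$ if $G=G^+$.

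\begin{theorem}[Theorem~\ref{criterion}]\label{mainB}
Let $k$ be a perfect field and suppose $q$ is not a root of unity. Let $G$ be a finite subgroup of $J$ and $d=|G^+|$. Then $D^G$ is a $q$-division ring if and only if $r(G)\leq3$, and in this case $D^G\cong D_{q^d}$. If $r(G)\geq4$, then $D^G$ is not the division ring of any Ore extension of a commutative field.
\end{theorem}

For instance, over $\mathbb Q$ or $\mathbb R$ and for $q\neq\pm1$, the fixed ring of
\[x\mapsto-(y^2+1+y^{-2})x^{-1},\quad y\mapsto q^{-1}y^{-1}\]
is not a $q$-division ring. This answers Fryer's question. It does not contradict Artin's conjecture, since these fixed rings become $q$-division rings over $\bar k$.

The commutative model for Theorem~\ref{mainB} is Iskovskikh's theorem: a relatively minimal conic bundle over $\mathbb P^1$ with a rational point is rational exactly when it has at most three degenerate fibres \cite{Isk}. For non-rational quotients of rational conic bundles, see \cite{Trep}. Those proofs factor birational maps into blowups. We instead construct an intersection number directly from the division ring, and compute it with $q$-difference modules. The idea of treating such modules as curves on a non-commutative surface is due to Rains \cite{Rains}. The final obstruction is that the root lattice $D_4$ does not embed in a root lattice of type $A$; root lattices are used in a similar way for real commutative surfaces in \cite{FK}.

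The positive results are proved in \S\ref{involutions} and \S\ref{further}. The intersection number is constructed in \S\ref{intersection} and applied in \S\ref{negative}. We do not treat arbitrary finite subgroups of $Aut(D)$, and we finish with the questions that remain.

\section{Notation and preliminary lemmas}\label{notation}
All automorphisms and isomorphisms are $k$-linear, and dimensions over division rings are taken on the left. We use the standard bound $[D:D^G]\leq|G|$ for a finite group $G$ \cite[Lemma~2.18]{Mont}.

If we give $x$ and $y$ weights in an ordered abelian group, then the least weight of a monomial occurring in a polynomial defines a valuation on $D$. Lexicographic weights in $\ZZ^2$ give residue field $k$. Hence \textit{every element of $D$ which is algebraic over $k$ lies in $k$}.

Our generators for fixed rings will always be the coefficients of a linear dependence over $D^G$. One such dependence appears in the proof of \cite[Lemma~2.3]{Fryer}, as a consequence of explicit formulas; we take the dependence as the definition.

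\begin{lemma}\label{recognise}
Let $G$ be a finite group of automorphisms of $D$ and $E=D^G$. Suppose that $u,v\in E$ satisfy $uv-\kappa=p(vu-\kappa)\neq0$, where $\kappa\in k$ and $p\in k^\times$, and let $R$ be the division algebra they generate. Let $e_1,\dots,e_n\in D$ be independent over $E$, with $n\geq1$. If $W=\sum Re_i$ satisfies $Wx+Wy\subseteq W$, then $E=R\cong D_p$.
\end{lemma}
\begin{proof}
Right multiplication by a non-zero element of $k_q[x,y]$ is an injective $R$-linear endomorphism of $W$, so it is bijective. Thus $W$ is a right ideal of $D$, and $W=D$. Comparing coefficients in $Ee_1\subseteq W$ gives $E=R$.

The ring $R$ is not finite-dimensional over a subfield $F\supseteq k$ of transcendence degree at most one. Otherwise $D^{op}$ would embed in a matrix ring over $F$, whereas $k_q[x,y]$ has Gelfand--Kirillov dimension two. In particular $u\neq0$. So $R$ is generated by $u$ and $w=uv-\kappa$, and $uw=pwu$.

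Suppose that the resulting map $k_p[X^{\pm1},Y^{\pm1}]\to R$ had a non-zero kernel. Then $p$ would be a root of unity, say of order $l$, and the kernel would contain a non-zero element of $k[X^{\pm l},Y^{\pm l}]$. The field $F=k(u^l,w^l)$ would contradict the previous paragraph.
\end{proof}

\begin{lemma}\label{diagonal}
Let $G$ be a group of $d$ diagonal automorphisms. Then $D^G=k_{q^d}(u,v)$, where $u,v$ are monomials whose exponents form a positively oriented basis for the lattice of exponents of invariant monomials.
\end{lemma}
\begin{proof}
This lattice has index $d$ in $\ZZ^2$, so $uv=q^dvu$. Monomials $e_1,\dots,e_d$ representing its cosets are eigenvectors for distinct characters of $G$, so they are independent over $D^G$. Now apply Lemma~\ref{recognise}.
\end{proof}

\begin{lemma}\label{orbit}
Let $\sigma$ be an automorphism of order $n$, and put $E=D^\sigma$, $x_i=\sigma^i(x)$ for $i\in\ZZ/n$, and $H=\sum x_i\in E$. Suppose that some valuation $\nu$ on $D$ takes its least value on the $x_i$ at only one index.
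\begin{enumerate}[(i)]
\item The $x_i$ form a basis of $D$ over $E$. For $a_i\in E$, the sum $\sum a_ix_i$ lies in $E$ only if all the $a_i$ are equal.
\item Let $R\subseteq E$ be a division algebra containing $H$, and $W=\sum Rx_i$. If $x_ix_j\in R+W$ whenever $i\neq j$, then $Wx_j\subseteq W$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a non-trivial relation $\sum a_ix_i=0$ over $E$. By applying a power of $\sigma$, we can make a coefficient of least value multiply the $x_i$ of least value. That term cannot cancel, a contradiction. The rest follows from $[D:E]\leq n$ and the identities $1=H^{-1}\sum x_i$ and $x_j^2=Hx_j-\sum_{i\neq j}x_ix_j$.
\end{proof}

\section{A family of involutions and their fixed rings}\label{involutions}
Fix $a\in k^\times$. For $h\in k(y)$ we use the notation
\[b=qa,\qquad h'(y)=h(b/y),\qquad t=y+y',\qquad \delta=(y-y')^2=t^2-4b.\]
We call the elements $hh'$ \textit{norms}. The square of the automorphism $x\mapsto f(y)x^{-1}$, $y\mapsto a/y$ fixes $y$ and multiplies $x$ by $f(a/y)/f(qy)$. So it is an involution exactly when $f=f'$, that is, when $f=g(t)$ for some $g$. This explains \eqref{phi}.

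In this section $\varphi=\varphi_{a,g}$ and $E=D^\varphi$. We also put $\bar y=a/y$ and $\ell=y+\bar y\in E$. Note that $y'=q\bar y$, and that $1,y$ is a basis of $D$ over $E$.

Let $k(y)$ act on $D$ by right multiplication, and define a further right operator by $z\cdot s=\varphi(z)x$. These operators are left $E$-linear. Since $\varphi(h)x=xh'$, they satisfy
\begin{equation}\label{quaternion}
hs=sh',\qquad s^2=g.
\end{equation}
In particular $\varphi(xh)\,xh=1\cdot(sh)^2=ghh'$. So replacing the generator $x$ by $xh$ multiplies $g$ by the norm $hh'$.

\begin{proposition}\label{normalform}
Let $k$ and $q$ be arbitrary. Let $m=m_0+m_1y$ and $n=n_0+n_1t$ have coefficients in $k$. If $g=n$ or $g=mm'-\delta n$, then $E\cong D$.

If $g$ is constant, then $E=k_q(u,v)$, where $u,v\in E$ are defined by $x=u+vy$, and
\begin{equation}\label{constant}
uv\,\ell=g-u^2-bv^2.
\end{equation}
\end{proposition}
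\begin{proof}
In the first case put $\xi=s$ and $m=0$. In the second put $\xi=(s-m)(y-y')^{-1}$. We claim that in both cases
\begin{equation}\label{xi}
y\xi=\xi y'-m,\qquad \xi^2+m_1\xi=n.
\end{equation}
Only the last identity in the second case needs comment. By \eqref{quaternion} we have $\xi^2=-(s-m)(s+m)\delta^{-1}$ and $(s-m)(s+m')=g-mm'$. The identity follows on writing $s+m=(s+m')+m_1(y-y')$.

Define $u,v\in E$ by $1\cdot\xi=u+vy$. The first identity in \eqref{xi} gives $y\cdot\xi=uy'+bv-m$. The second, applied to $1$, then gives
\[u(u+vy)+v(uy'+bv-m)+m_1(u+vy)=n_0+n_1(y+y').\]
We substitute $y'=q(\ell-y)$ and compare coefficients of $1$ and $y$ to obtain
\begin{equation}\label{weyl}
uv-n_1=q(vu-n_1),\qquad (uv-n_1)\ell=n_0-u^2-bv^2+m_0v-m_1u.
\end{equation}

If $uv=n_1$, then \eqref{weyl} shows that $u$ and $v$ commute and are algebraic over $k$. They would lie in $k$, which is impossible since $1\cdot\xi\notin k(y)$. Hence $uv\neq n_1$, and $\ell$ lies in the division algebra $R$ generated by $u$ and $v$.

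Let $W=R+Ry$. As $y^2=\ell y-a$, this space is stable under right multiplication by $y$, and hence by $k(y)$. It is stable under $\xi$, and hence under $s$. It is also stable under $\varphi$. So $Wx=\varphi(W)\cdot s\subseteq W$, and Lemma~\ref{recognise} applies. Equation \eqref{constant} is a special case of \eqref{weyl}.
\end{proof}

Taking $a=-1$ and $g=-q^{-1}t$ gives Theorem~\ref{fryer}(i) over every field.

For the rest of this section let $k$ be perfect. The integral closure of $k[t]$ in $k(y)$ is $k[y^{\pm1}]$. Each prime $P$ of $k[t]$ is split, inert or ramified in it, and the ramified primes are those dividing $\delta$.

\begin{definition}\label{def_r}
A prime $P$ of $k[t]$ is \textit{bad} if either
\begin{enumerate}[(i)]
\item $P$ is inert and $g$ has odd order at $P$, or
\item $P$ is ramified and $g$ is not a norm in the completion at $P$.
\end{enumerate}
We let $r$ be the sum of the degrees of the bad primes.
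\end{definition}

The bad primes do not change when $g$ is multiplied by a norm. Since $k[y^{\pm1}]$ is a principal ideal domain, every split or ramified prime is a scalar multiple of a norm. So we may assume that $g$ is \textit{reduced}, meaning that it is a scalar times the product of the bad inert primes.

For $h\in k[y^{\pm1}]$, the element $h-h'$ is divisible by $y-y'$. It follows that $hh'$ modulo $\delta$ depends only on $h$ modulo $y-y'$. For a ramified prime $P$, let $\delta_P$ be the largest power of $P$ dividing $\delta$. Thus $\delta_P=P$, except in characteristic two, where $P=t$ and $\delta_P=t^2$.

Units congruent to $1$ modulo $\delta_P$ are local norms by Hensel's lemma. (In characteristic two, use that $1+tcy$ has norm $1+t^2(c+bc^2)$ for $c\in k[\![t]\!]$, and more usefully that $1+tc(y+\sqrt b)$ has norm $1+t^2c+t^3c^2\sqrt b$.) So for reduced $g$ and ramified $P$,
\begin{equation}\label{good}
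P\text{ is not bad}\iff g\equiv hh'\pmod{\delta_P}\text{ for some }h\in k[y^{\pm1}].
\end{equation}

\begin{theorem}\label{sufficient}
If $k$ is perfect and $r\leq3$, then $D^\varphi\cong D$, for any $q\in k^\times$.
\end{theorem}
\begin{proof}
Start with $g$ reduced. For each bad ramified prime $P$, multiply $g$ by a norm generating $P$. The result is a polynomial $g_1$ of degree $r$.

We claim that $g_1$ is congruent to a norm modulo each $\delta_P$. If $P$ is not bad, this follows from \eqref{good}. If $P$ is bad and $\operatorname{char}k\neq2$, then $g_1\equiv0$. If $P$ is bad and $\operatorname{char}k=2$, then $g_1$ is congruent to a scalar multiple of $t$. Every such multiple is a norm, since $k$ is perfect and $c(y+\sqrt b)$ has norm $c^2\sqrt b\,t$.

The ring $k[y^{\pm1}]/(y-y')$ has basis $1,y$. So the Chinese remainder theorem gives $m=m_0+m_1y$ and $n\in k[t]$ with $g_1=mm'-\delta n$. As $r\leq3$ we have $\deg n\leq1$, and Proposition~\ref{normalform} applies.
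\end{proof}

\section{Monomial automorphisms and an automorphism of order five}\label{further}
In this section $k$ and $q$ are arbitrary.

\begin{proposition}\label{three}
Let $c\in k^\times$ and $\sigma:x\mapsto y$, $y\mapsto c(xy)^{-1}$. There are unique $u,v,w\in D^\sigma$ with $xy=ux+vy+w$, and $D^\sigma=k_q(u,v)$.
\end{proposition}
\begin{proof}
The map $\sigma$ has order 3, and Lemma~\ref{orbit} applies with $\nu(x)=\nu(y)=1$. So $1,x,y$ is a basis over $D^\sigma$, which gives $u$, $v$ and $w$. For all $i$ we have
\[qx_{i+1}x_i=x_ix_{i+1}=ux_i+vx_{i+1}+w.\]
Multiplying the case $i=0$ on the right by $x_2$ gives
\[c=q^{-1}u(ux_2+vx_0+w)+v(ux_1+vx_2+w)+wx_2.\]
By Lemma~\ref{orbit}(i),
\[q^{-1}uv=vu=q^{-1}u^2+v^2+w,\qquad vuH=c-(q^{-1}u+v)w.\]
If $u=0$ then $v^3=-c$, and if $v=0$ then $u^3=-q^2c$. In either case $u,v,w\in k$, which is absurd. So $uv\neq0$, and both $w$ and $H$ lie in the division algebra generated by $u$ and $v$. Lemmas~\ref{orbit}(ii) and~\ref{recognise} finish the proof.
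\end{proof}

The reduction of orders 4 and 6 to orders 2 and 3 in the next proof follows the plan of \cite[\S3]{Fryer}.

\begin{theorem}\label{monomial}
If $G$ is a finite group of monomial automorphisms with exactly $d$ diagonal elements, then $D^G\cong D_{q^d}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{diagonal} we may pass to the fixed ring of the diagonal subgroup, and so assume $d=1$. Then $G$ embeds in $SL_2(\ZZ)$, so it is cyclic of order $n\in\{1,2,3,4,6\}$. The case $n=2$ is Proposition~\ref{normalform} with $g$ constant.

Let $n\geq3$. The lattice $\ZZ^2$ is free of rank one over the principal ideal domain $\ZZ[e^{2\pi i/n}]$. So some monomial and its image under a suitable generator of $G$ have exponents forming a positively oriented basis. Take these two elements as the new $x$ and $y$. The generator then sends $x$ to $y$, and sends $y$ to $c(xy)^{-1}$, $cx^{-1}$ or $cx^{-1}y$ for $n=3$, $4$ or $6$ respectively. Proposition~\ref{three} deals with $n=3$.

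Let $n=4$, with generator $\rho$. Then $\rho^2$ is $\varphi_{a,g}$ with $a=g=c$, so its fixed ring is $k_q(u,v)$ where $x=u+vy$. Applying $\rho$ and $\rho^2$ to this equation, and using \eqref{constant}, we get
\[y=\rho(u)+\rho(v)\,cx^{-1},\qquad cx^{-1}=u+v\ell-vy=cu^{-1}(1-qv^2)-vy.\]
Comparing coefficients gives $\rho(v)=-v^{-1}$ and $\rho(u)=c(v^{-1}-q^{-1}v)u^{-1}$. This is an involution \eqref{phi} with $g$ linear, so Proposition~\ref{normalform} applies again.

Let $n=6$, with generator $\eta$. Then $\eta^3$ is $\varphi_{a,g}$ with $a=g=c^2/q$. With $x=u+vy$ as before, we get
\[y=\eta(u)+\eta(v)\,cx^{-1}y,\qquad ax^{-1}y=uy+av.\]
Hence $\eta(u)=-au^{-1}v$ and $\eta(v)=ac^{-1}u^{-1}$. This is a monomial automorphism of $k_q(u,v)$ of order 3, a case already treated.
\end{proof}

\begin{theorem}\label{five}
Let $\pi:x\mapsto y$, $y\mapsto x^{-1}(y+q^{-1})$. Then $D^\pi\cong D$.
\end{theorem}
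\begin{proof}
The elements $x_i=\pi^i(x)$ satisfy
\[x_ix_{i+1}=qx_{i+1}x_i,\quad x_{i-1}x_{i+1}=x_i+q^{-1},\quad x_{i+1}x_{i-1}=q^{-1}(x_i+1).\]
One finds $x_3=(xy)^{-1}(y+q^{-1}+q^{-1}x)$, $x_4=q^{-1}y^{-1}(1+x)$ and $x_5=x$, so $\pi$ has order 5. Let $\nu$ be the valuation giving the generators $x_2,x_3$ weights $1,2$. Its values on $x_0,\dots,x_4$ are $-3,-2,1,2,-1$. By Lemma~\ref{orbit} there are $u,u_0,u_1,v,c\in D^\pi$ such that
\begin{equation}\label{pent}
x_ix_{i+1}=ux_{i-1}+u_0x_i+u_1x_{i+1}+vx_{i+2}+c
\end{equation}
for $i=0$, and hence for all $i$. Multiplying the case $i=0$ on the right by $x_3$ gives
\begin{align*}
x_1+q^{-1}(1+x_0)={}&q^{-1}u(ux_2+u_0x_3+u_1x_4+vx_0+c)+q^{-1}u_0(x_4+1)\\
&+u_1(x_2+q^{-1})+v(ux_1+u_0x_2+u_1x_3+vx_4+c)+cx_3.
\end{align*}
Move everything to the right. By Lemma~\ref{orbit}(i), the coefficients of the five $x_i$ have a common value $w$:
\begin{align*}
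w&=q^{-1}(uv-1)=vu-1=q^{-1}u^2+u_1+vu_0\\
&=q^{-1}uu_0+vu_1+c=q^{-1}(uu_1+u_0)+v^2.
\end{align*}
Moreover $-wH=(q^{-1}u+v)c+q^{-1}(u_0+u_1-1)$. From these equations,
\[u_0=q(w-v^2)-uu_1,\qquad wu_1=q^{-1}u^2+qv(w-v^2)-w.\]
If $w\neq0$, then $u_1$, $u_0$, $c$ and $H$ all lie in the division algebra generated by $u$ and $v$. Lemmas~\ref{orbit}(ii) and~\ref{recognise}, with $\kappa=1$, then give the theorem.

Suppose that $w=0$. Then $uv=1$ and $u^5=q^2$, so $u,v\in k^\times$ and $c=c_0+c_1u_1$ with $c_0,c_1\in k$. Equation \eqref{pent} becomes
\[x_ix_{i+1}-ux_{i-1}+qv^2x_i-vx_{i+2}-c_0=u_1(x_{i+1}-ux_i+c_1).\]
Taking $i=0$ gives $\nu(u_1)=-2$, and taking $i=1$ gives $\nu(u_1)=-1$. This is a contradiction.
\end{proof}

\section{An intersection number for $q$-division rings}\label{intersection}
We first recall the formal theory of difference modules. The next two lemmas are classical over $\mathbb C$ (compare \cite{vdPR} and \cite{Bez}). We include proofs because we need them over any field.

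Let $L$ be a field and let $p\in L^\times$ not be a root of unity. Let $\mathcal D=L\ls{Y}[X^{\pm1}]$, with $XY=pYX$. A \textit{formal module} is a left $\mathcal D$-module of finite dimension over $L\ls Y$. For $\rho=i/j$ in lowest terms with $j>0$, put $Z_\rho=Y^{-i}X^j$. A formal module is \textit{pure of slope} $\rho$ if it has an $L[\![Y]\!]$-lattice $\cL$ with $Z_\rho\cL=\cL$.

Every formal module is uniquely a direct sum of pure modules of distinct slopes \cite[\S14.4]{Ked}. We count each slope with the dimension of its summand. Slopes add under tensor products and change sign under duality. For $\alpha\in L^\times$ and $n\geq1$ put
\[V(\rho,\alpha,n)=\mathcal D/\mathcal D(Z_\rho-\alpha)^n.\]
We call the class of $\alpha$ modulo $p^\ZZ$ the \textit{exponent} of this module.

\begin{lemma}\label{formal}
After a finite extension of $L$, any formal module is a direct sum of modules $V(\rho,\alpha,n)$. The space $\Hom(V(\rho,\alpha,n),V(\tilde\rho,\tilde\alpha,\tilde n))$ has dimension $\min(n,\tilde n)$ if the slopes and exponents agree, and is zero otherwise.
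\end{lemma}
\begin{proof}
Write $Z=Z_\rho$. We have $ZY^mX^l=p^{jm+il}Y^mX^lZ$, and $(m,l)\mapsto jm+il$ is a bijection from $\ZZ\times\{0,\dots,j-1\}$ to $\ZZ$. The module $V(\rho,\alpha,n)$ has basis $X^lZ^h$, with $0\leq l<j$ and $0\leq h<n$. So it is pure of slope $\rho$, and the generalised eigenspaces of $Z$ on it are Jordan blocks of size $n$, one for each element of $\alpha p^\ZZ$. On a pure module of another slope, $Z$ or $Z^{-1}$ is topologically nilpotent, so $Z$ has no eigenvectors there. This proves the second statement.

For the first, let $V$ be pure of slope $\rho$ with $Z\cL=\cL$. Extend $L$ to contain the eigenvalues of $Z$ on $\cL/Y\cL$. The eigenvalues on $Y^m\cL/Y^{m+1}\cL$ are $p^{jm}$ times these, so each scalar occurs for only finitely many $m$. By completeness, the generalised eigenspaces $V_\alpha$ of $Z$ are finite-dimensional and span a dense subspace.

Let $U$ be the sum of the $V_\alpha$ over a set of representatives of $L^\times/p^\ZZ$. It is finite-dimensional, and $\mathcal D\otimes_{L[Z^{\pm1}]}U\to V$ is bijective on every generalised eigenspace. This map is onto by density. Its kernel is pure of slope $\rho$ and has no eigenvectors, so it is zero. Finally, put $Z|_U$ in Jordan form.
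\end{proof}

Now let $M$ be a module over $L_p[X^{\pm1},Y^{\pm1}]$ which is finitely generated over $L[Y^{\pm1}]$. Its $L[Y^{\pm1}]$-torsion is a finite-dimensional submodule, so it is zero and $M$ is free. If $e$ is a column of basis vectors, then $Xe=Ce$ with $C\in GL_n(L[Y^{\pm1}])$. Extending scalars to $L\ls Y$ and $L\ls{Y^{-1}}$ gives formal modules at $0$ and $\infty$; at $\infty$ we use $Y^{-1}$ in place of $Y$. The slopes at each point add up to the order of $\det C$ there. Since $\det C$ is a monomial,
\begin{equation}\label{sumzero}
\text{the slopes of $M$ at $0$ and $\infty$ have total sum zero.}
\end{equation}

\begin{lemma}\label{index}
On such a module $M$,
\[\dim\coker(1-X)-\dim\ker(1-X)=\sum\max(0,-\rho),\]
where $\rho$ runs over the slopes at $0$ and $\infty$.
\end{lemma}
\begin{proof}
In each pure summand $V$ of the two formal modules, choose a lattice $\cL$ which is stable under $X$ if $\rho\geq0$ and under $X^{-1}$ if $\rho\leq0$. Put $\cL^+=\cL+X\cL$, so that $\dim\cL^+/\cL=\max(0,-\rho)\dim V$.

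Rescale the lattices to be large. Then $1-X$ induces a bijection $V/\cL\to V/\cL^+$. For $\rho\neq0$ this follows from a geometric series. For $\rho=0$ it holds because $1$ is an eigenvalue of $X$ on only finitely many of the graded pieces considered above. Also, for large lattices the map $M\to\bigoplus V/\cL$ is onto with finite-dimensional kernel. The snake lemma now shows that the required difference is $\sum\dim\cL^+/\cL$.
\end{proof}

For the rest of this section $k$ is algebraically closed and $E\cong D_q$, with $q$ not a root of unity. Put $K=k(\lambda)$ and $\cR=k(\lambda)\otimes_kk(\mu)$, a commutative domain.

\begin{definition}
For $z,w\in E\setminus k$, make $E$ into an $\cR$-module by letting $\lambda$ act as left multiplication by $z$, and $\mu$ as right multiplication by $w$. Let $\iota(z,w)$ be the rank over $\cR$ of the intersection of the kernels of all $\cR$-linear maps $E\to\cR$.
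\end{definition}

This definition involves no choice of generators. We will compute $\iota$ in any suitable \textit{frame}, by which we mean a pair $X,Y$ with $E=k_p(X,Y)$ for some $p$. Here $p$ cannot be a root of unity, since $E$ is infinite-dimensional over its centre.

Fix a frame, and put $A=k_p[X^{\pm1},Y^{\pm1}]$ and $A_K=A\otimes_kK$. These are simple hereditary Noetherian domains of Krull dimension one \cite{MP}. So their torsion-free modules are flat, their finitely generated torsion modules have finite length, and $M\mapsto M^*=\Ext^1_{A_K}(M,A_K)$ takes simple left modules to simple right modules. A simple $A$-module $S$ has endomorphism ring $k$ \cite[Theorem~9.4.21]{MR}, so $S\otimes_kK$ is a simple $A_K$-module. Hence every non-zero $A_K$-module which is torsion over $A$ contains a submodule of the form $S\otimes_kK$.

\begin{lemma}\label{socle}
Let $z,w\in E\setminus k$. Regard $E$ as a left $A_K$-module, with $\lambda$ acting as right multiplication by $z$.
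\begin{enumerate}[(i)]
\item This module has a unique simple submodule $M_z$. Its dual $M_z^*$ embeds in $E$ as a $k(z)$-$A$-bimodule.
\item Multiplication embeds the $\cR$-module $T(z,w)=M_z^*\otimes_AM_w$ in $E$, with free cokernel.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ Write $z=a_0^{-1}a_1$ with $a_i\in A$. Then $a_1-\lambda a_0$ kills $1\in E$, so $A_K\cdot1$ has finite length and contains a simple submodule. It is unique because any two non-zero $A$-submodules of $E$ meet.

Put $E_K=E\otimes_kK$, a localisation of $A_K$. Then $E\otimes_AM_z\cong E\cong E_K/E_K(z-\lambda)$, and so $M_z^*\otimes_AE\cong E_K/(z-\lambda)E_K$. This last module is $E$, with $\lambda$ acting as left multiplication by $z$. Being simple, $M_z^*$ embeds in it.

$(ii)$ By (i), $M_z^*$ is flat over $A$. So $T(z,w)$ embeds in $M_z^*\otimes_AE=E$, with cokernel $M_z^*\otimes_A(E/M_w)$. As $E/M_w$ is torsion over $A$, it has a continuous well-ordered filtration with factors $S\otimes_kk(\mu)$. The cokernel therefore has such a filtration with factors $(M_z^*\otimes_AS)\otimes_kk(\mu)$. These are free over $\cR$, so the cokernel is free.
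\end{proof}

Thus $E$ is the direct sum of $T=T(z,w)$ and a free module. If $T$ has finite rank, then
\begin{equation}\label{iotaT}
\iota(z,w)=\rank T-\rank\Hom_\cR(T,\cR).
\end{equation}

Fix a discrete valuation $\nu$ on $E$, trivial on $k$, with commutative residue field. Call $z$ \textit{admissible} if $\nu(z)=0$ and the residue of $z$ is not in $k$; then $\nu$ is trivial on $k(z)$. Call a frame \textit{adapted} to $z$ if $\nu(Y)>0$ and $M_z$ is finitely generated over $K[Y^{\pm1}]$.

A monomial change of variables makes any frame adapted to any finite set of elements. Indeed, each $M_z$ is a quotient of some $A_K/A_K\Pi$ with $\Pi\neq0$. Also $\nu(X)$ and $\nu(Y)$ are not both zero, as the residue field is commutative. Choose the new $Y$ to have positive value, and so that the monomials of each $\Pi$ have distinct degrees in the new $X$.

In an adapted frame, let $S_0(z)$ and $S_\infty(z)$ be the multisets of slopes of $M_z$. Decompose its two formal modules over a finite extension of $K$, as in Lemma~\ref{formal}. Define a finitely supported integer vector $\bm(z)$, indexed by
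\[\mathcal I=\{0,\infty\}\times\mathbb Q\times(k^\times/p^\ZZ)\times\ZZ_{\geq1},\]
whose entry at $(o,\rho,\alpha,h)$ is the number of summands $V(\rho,\alpha,n)$ at $o$ with $n\geq h$. Note that only exponents lying in $k$ are recorded.

\begin{theorem}\label{formula}
Let $z$ and $w$ be admissible. In any frame adapted to both,
\[\iota(z,w)=\sum_{o\in\{0,\infty\}}\ \sum_{\rho\in S_o(z),\,\tilde\rho\in S_o(w)}\max(0,\rho-\tilde\rho)\ -\ \bm(z)\cdot\bm(w).\]
\end{theorem}
\begin{proof}
By \eqref{sumzero}, the right hand side is symmetric in $z$ and $w$. Let $C_z$ and $C_w$ be the matrices of $X$ on $M_z$ and $M_w$, written in the variables $\lambda$ and $\mu$ respectively. Let $e$ be the basis of $M_w$.

The module $M_z$ has a free resolution of length one with matrix $X-C_z$. Hence so does $M_z^*$; call its generators $e_i^*$. Tensoring this resolution with $M_w$ identifies $T(z,w)$ with the cokernel of
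\[\partial:\ U(Y)\mapsto U(pY)C_w-C_zU(Y)\]
on rectangular matrices over $\cR[Y^{\pm1}]$, via $U\mapsto e^*Ue$. Since $M_z^*$ is flat over $A$, the map $\partial$ is injective. Over the fraction field of $\cR$, the operator $U\mapsto C_z^{-1}U(pY)C_w$ has slopes $\tilde\rho-\rho$. So by Lemma~\ref{index}, the double sum in the theorem equals $\rank T(z,w)$, and also $\rank T(w,z)$. By \eqref{iotaT} and symmetry, it remains to prove
\begin{equation}\label{goal}
\rank\Hom_\cR(T(w,z),\cR)=\bm(z)\cdot\bm(w).
\end{equation}

The module $T(w,z)$ is the cokernel of $V\mapsto V(pY)C_z-C_wV$. Any $\cR$-linear functional on these matrices $V$ is the constant term of $\operatorname{tr}(UC_w^{-1}V)$, for a unique matrix $U$ over the module $\cR[\![Y^{\pm1}]\!]$ of doubly infinite series. It factors through $T(w,z)$ exactly when $\partial U=0$. Apply $\partial$ to matrices over the exact sequence
\[0\to\cR[Y^{\pm1}]\to\cR\ls Y\oplus\cR\ls{Y^{-1}}\to\cR[\![Y^{\pm1}]\!]\to0,\]
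writing $\partial_0$ and $\partial_\infty$ for the two middle operators. The snake lemma gives
\[0\to\ker\partial_0\oplus\ker\partial_\infty\to\Hom_\cR(T(w,z),\cR)\to T(z,w)\to\coker\partial_0\oplus\coker\partial_\infty.\]

We claim that $T(z,w)\to\coker\partial_0$ is injective. As $z$ and $w$ are admissible, the action of $\cR$ on $E$ never decreases $\nu$. Since $\nu(Y)>0$, the map $U\mapsto e^*Ue\in E$ extends continuously to matrices over $\cR\ls Y$, with values in the $\nu$-adic completion of $E$. By continuity this extension kills the image of $\partial_0$. So the embedding of Lemma~\ref{socle}(ii) factors through $\coker\partial_0$, proving the claim. Therefore
\[\Hom_\cR(T(w,z),\cR)\cong\ker\partial_0\oplus\ker\partial_\infty.\]

Choose finite extensions $K_1$ of $k(\lambda)$ and $K_2$ of $k(\mu)$ over which the formal modules decompose. Then $\cR_1=K_1\otimes_kK_2$ is a domain which is finite and free over $\cR$. So we may compute ranks over $\cR_1$, for one pair of summands $V(\rho,\alpha,n)$ and $V(\tilde\rho,\tilde\alpha,\tilde n)$ at a time.

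Solutions of $\partial U=0$ are homomorphisms between these summands over the fraction field of $\cR_1$. By Lemma~\ref{formal}, their rank is at most $\min(n,\tilde n)$, and it is zero unless $\rho=\tilde\rho$ and $\alpha\in\tilde\alpha p^\ZZ$. In that case $\alpha\in K_1\cap K_2=k$. Both summands are then defined over $k$, and the homomorphisms over $k$ give $\min(n,\tilde n)$ independent solutions. Adding these contributions gives \eqref{goal}.
\end{proof}

\section{Fixed rings which are not $q$-division rings}\label{negative}
We return to the notation of \S\ref{involutions}. From now on $k$ is perfect and $q$ is not a root of unity. This section proves the converse of Theorem~\ref{sufficient}.

\begin{theorem}\label{necessary}
If $r\geq4$, then $E=D^\varphi$ is not a $q$-division ring.
\end{theorem}

Assume that $r\geq4$ and that $g$ is reduced. Put $\Gamma=\operatorname{Gal}(\bar k/k)$ and $\bar E=E\otimes_k\bar k=\bar k_q(x,y)^\varphi$. Let $t_1,\dots,t_r\in\bar k$ be the roots of the bad primes. We say that $\alpha\in\bar k^\times$ lies \textit{over} $\alpha+b/\alpha$. Finally, let
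\[\Psi=\{\psi\in\bar k[y]:\ \deg\psi=\deg g,\ \psi\psi'=g\}.\]

\begin{lemma}\label{cube}
There is a $\Gamma$-stable subset $\cZ\subseteq\Psi$, and an identification of $\cZ$ with $\{\epsilon\in\{\pm1\}^r:\prod\epsilon_i=1\}$, with the following properties.
\begin{enumerate}[(i)]
\item $\Gamma$ acts by signed permutations. For each $i$ there is $\gamma\in\Gamma$ with $(\gamma\epsilon)_i=-\epsilon_i$ for all $\epsilon$.
\item For $\psi\in\cZ$, let $\alpha_i$ be the unique point over $t_i$ with $\psi(\alpha_i)\neq0$. Changing the signs in positions $i\neq j$ replaces $\psi$ by $\psi\vartheta/\vartheta'$, where
\[\vartheta=y^{-1}(y-\alpha_i)(y-\alpha_j).\]
\item For $i\neq j$, neither $\alpha_i/\alpha_j$ nor $\alpha_i\alpha_j/a$ lies in $q^\ZZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
We give each $\psi\in\Psi$ a \textit{label} at each root $\tau$ of $g\delta$. If $g(\tau)=0$, the label is the one point over $\tau$ at which $\psi$ vanishes. If $\delta(\tau)=0$, there is a single point $\beta$ over $\tau$, and the label is the image of $\psi$ in the local ring of $\bar k[y^{\pm1}]/(y-y')$ at $\beta$.

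In each case the equation $\psi\psi'=g$ allows two labels. For $\delta(\tau)=0$ and $\operatorname{char}k\neq2$, they are $\pm\sqrt{g(\tau)}$. In characteristic two, they are the two elements $c_0+c_1(y+\beta)$ with $c_0^2+(c_0c_1+\beta c_1^2)t\equiv g\pmod{t^2}$.

The roots of $\psi$ can be chosen freely, one over each root of $g$, and they determine $\psi$ up to sign. The polynomial $\delta$ has two distinct roots if $\operatorname{char}k\neq2$, and one otherwise. So the labels determine $\psi$, and exactly half of all systems of labels occur.

Given two distinct roots of $g\delta$, form $\vartheta$ as in (ii) from the points $\alpha,\tilde\alpha$ over them at which $\psi$ does not vanish. Then
\[\frac{\vartheta}{\vartheta'}=\frac{b}{\alpha\tilde\alpha}\cdot\frac{(y-\alpha)(y-\tilde\alpha)}{(y-b/\alpha)(y-b/\tilde\alpha)},\]
so $\psi\vartheta/\vartheta'\in\Psi$. In the local ring at $\beta$, the image of $\vartheta/\vartheta'$ is $1$ if $\vartheta(\beta)\neq0$, and is $-y/\beta\neq1$ if $\vartheta(\beta)=0$. So this operation changes exactly the two chosen labels. The systems which occur are therefore those of one parity.

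For each ramified prime $P$ which is not bad, choose $h$ as in \eqref{good}. Let $\cZ$ consist of those $\psi$ which agree with these elements $h$ in their labels at the roots of these primes. This set is $\Gamma$-stable. The remaining labels, at $t_1,\dots,t_r$, identify it with the stated set, and (ii) holds.

The group $\Gamma$ permutes the $t_i$ and their labels compatibly. The stabiliser of $t_i$ exchanges the two labels at $t_i$. For an inert prime this is the definition. For a ramified prime, a fixed label and its conjugates would descend to an element $h$ satisfying \eqref{good}. This proves (i).

Any point $\alpha$ over some $t_i$ is conjugate to $b/\alpha$. So its norm from a large Galois extension of $k$, of degree $l$, has square $b^l$. If two such points have ratio $q^n$, then $q^{2nl}=1$, so they are equal. Applying this to $\alpha_i$ together with $\alpha_j$ or $b/\alpha_j$ proves (iii).
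\end{proof}

For $\psi\in\cZ$ define
\[z_\psi=(y\psi+\bar yx)(\psi+x)^{-1}.\]
Then $\gamma(z_\psi)=z_{\gamma\psi}$ for $\gamma\in\Gamma$. Let $\nu$ be the $x$-adic valuation, which has residue field $\bar k(y)$. The residue of $z_\psi$ is $y$.

\begin{proposition}\label{distances}
Each $z_\psi$ is an admissible element of $\bar E$. If $\psi_1,\psi_2\in\cZ$ differ in $2j$ positions, with $j\leq2$, then $\iota(z_{\psi_1},z_{\psi_2})=j$.
\end{proposition}
\begin{proof}
Fix $\psi\in\cZ$ and put $x_1=x\psi^{-1}$, so that $\varphi(x_1)=x_1^{-1}$. For $\theta\in\bar k(y)$ let
\[\Theta(\theta)=(\theta+\varphi(\theta)x_1)(1+x_1)^{-1}.\]
The map $\varphi$ multiplies both $\theta+\varphi(\theta)x_1$ and $1+x_1$ on the right by $x_1^{-1}$, so $\Theta(\theta)\in\bar E$. Also $\Theta$ is left $\bar k(\ell)$-linear, with $\Theta(1)=1$ and $\Theta(y)=z_\psi$. This proves the first statement. Write $z=z_\psi$.

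We begin by finding a convenient frame. By Proposition~\ref{normalform}, $\bar E=\bar k_q(u,v)$ with $x_1=u+vy$ and $uv\ell=1-u^2-bv^2$. Since $x_1^{-1}=u+v\bar y$, we have $u\Theta(1)+v\Theta(y)=1$. So $z=v^{-1}(1-u)$ and $zu=quz$. Hence
\[\ell=z(1+u^{-1})-au^{-1}v=z+az^{-1}+\omega,\qquad\text{where }\omega=(z-q^{-1}az^{-1})u^{-1}.\]
Thus $(X,Y)=(z,\omega)$ is a frame with $p=q^{-1}$. Moreover $\nu(\omega)>0$, because $z$ has residue $y$.

For a pair $I=\{i,j\}$, let $z_I$ be the element attached to $\psi\vartheta/\vartheta'$, as in Lemma~\ref{cube}(ii). Multiply its numerator and denominator on the right by $\vartheta'\psi^{-1}$, and use $x_1\vartheta'=\varphi(\vartheta)x_1$. This gives $z_I=\Theta(y\vartheta)\Theta(\vartheta)^{-1}$.

Let $e_1,e_2,e_3$ be the elementary symmetric functions of $\lambda,\alpha_i,\alpha_j$. From $y^2=\ell y-a$ and $y^{-1}=(\ell-y)/a$ we get $\Theta(y^2)=z^2+\omega z$ and $\Theta(y^{-1})=z^{-1}+\omega/a$. Therefore
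\[\Pi:=\Theta(y\vartheta)-\lambda\Theta(\vartheta)=z^2-e_1z+e_2-e_3z^{-1}+\omega(z-e_3/a).\]
The module $N=A_K/A_K\Pi$ is free of rank three over $K[\omega^{\pm1}]$. We read off its formal modules from the Newton polygon of $\Pi$.

At $0$ the leading part is $z^{-1}(z-\lambda)(z-\alpha_i)(z-\alpha_j)$. At $\infty$ the three edges are $z^2+\omega z$, $\omega(z-e_3/a)$ and $-e_3(\omega/a+z^{-1})$. By Lemma~\ref{cube}(iii), the exponents at $0$ are distinct. So each formal module is a sum of three modules $V(\rho,\alpha,1)$, with the following pairs $(\rho,\alpha)$:
\begin{equation}\label{data}
\begin{array}{llll}
\text{at }0:&(0,\alpha_i),&(0,\alpha_j),&(0,\lambda);\\
\text{at }\infty:&(-1,-1),&(1,-a),&(0,\lambda\alpha_i\alpha_j/a).
\end{array}
\end{equation}

We claim that $N\cong M_{z_I}$. Since $\Pi=(z_I-\lambda)\Theta(\vartheta)$, sending $1$ to $\Theta(\vartheta)^{-1}$ defines a map $N\to\bar E$ which induces an isomorphism $\bar E\otimes_AN\cong\bar E$. So one composition factor of $N$ is $M_{z_I}$, and the others are torsion over $A$. Any other factor therefore has the form $S\otimes K$, and its exponents lie in $\bar k$.

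By \eqref{data} and \eqref{sumzero}, such a factor must have rank two. Then $M_{z_I}$ has rank one and slopes zero, so its matrix $C$ is an element of $K^\times$. Its exponents $\lambda$ and $\lambda\alpha_i\alpha_j/a$ would then agree modulo $q^\ZZ$, contrary to Lemma~\ref{cube}(iii). This proves the claim.

The frame is therefore adapted to every $z_I$. For any two pairs $I_1,I_2$, Theorem~\ref{formula} and \eqref{data} give
\[\iota(z_{I_1},z_{I_2})=4-(2+|I_1\cap I_2|)=\tfrac12|I_1\mathbin{\triangle}I_2|.\]
If $\psi_1$ and $\psi_2$ differ in at most four positions, then some $\psi\in\cZ$ differs from each of them in exactly two. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{necessary}]
Suppose that $E=k_p(X,Y)$. Then $X,Y$ is a frame of $\bar E$ fixed by $\Gamma$. After a monomial change of variables, it is adapted to all the $z_\psi$. We have $\gamma(M_z)=M_{\gamma z}$ for $\gamma\in\Gamma$. So $z$ and $\gamma z$ have the same slopes, and $\bm(\gamma z)=\gamma\bm(z)$, where $\gamma$ permutes $\mathcal I$ through its action on $\bar k^\times/p^\ZZ$.

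We first rewrite Theorem~\ref{formula} as an inner product. Choose $B$ larger than the absolute values of all the slopes. For $z=z_\psi$, let $n_z$ be the rank of $M_z$. For $\tau\in[-B,B]$, let $F^z_o(\tau)$ be the number of slopes in $S_o(z)$ greater than $\tau$. Then
\[\sum_{\rho\in S_o(z),\,\tilde\rho\in S_o(w)}\max(0,\rho-\tilde\rho)=\int_{-B}^BF_o^z\,(n_w-F_o^w),\]
and $\int(F_0^z+F_\infty^z)=2Bn_z$ by \eqref{sumzero}. Put
\[c(\psi)=(n_z,F_0^z,F_\infty^z,\bm(z))\in\mathbb R\oplus L^2[-B,B]\oplus L^2[-B,B]\oplus\mathbb R^{(\mathcal I)}.\]
Give this space the symmetric bilinear form $\langle\ ,\ \rangle$ with quadratic form $2Bn^2-\|F_0\|^2-\|F_\infty\|^2-\|\bm\|^2$. Theorem~\ref{formula} then says that
\[\langle c(\psi_1),c(\psi_2)\rangle=\iota(z_{\psi_1},z_{\psi_2}).\]
The form is negative definite on a hyperplane, and hence on the orthogonal complement of any vector of positive square. The map $c$ is $\Gamma$-equivariant, with $\Gamma$ acting trivially on the first three summands.

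Next we show that $c$ is an affine function of $\epsilon\in\cZ$. Let $f_{ij}$ denote the change of signs in positions $i$ and $j$. For distinct $i,j,l,m$, put
\[h_1=c(\epsilon)+c(f_{ij}f_{lm}\epsilon),\qquad h_2=c(f_{ij}\epsilon)+c(f_{lm}\epsilon).\]
By Proposition~\ref{distances}, $\langle h_1,h_1\rangle=\langle h_1,h_2\rangle=\langle h_2,h_2\rangle=4$. So $h_1-h_2$ is isotropic and orthogonal to $h_1$, which forces $h_1=h_2$.

Expand $c$ in the characters $\prod_{i\in S}\epsilon_i$ of the group $\cZ$, where $S$ is taken up to complement. If $2\leq|S|\leq r-2$, choose $i,l\in S$ and $j,m\notin S$. The relation $h_1=h_2$ shows that the coefficient of this character is zero. Hence
\[c(\epsilon)=c_0+\tfrac14\sum_{i=1}^r\epsilon_id_i\]
for unique vectors $c_0,d_1,\dots,d_r$.

By Lemma~\ref{cube}(i), each $d_i$ is negated by some element of $\Gamma$. So $d_i$ lies in $\mathbb R^{(\mathcal I)}$ and its coordinates sum to zero. For $i\neq j$, both vectors $\frac12(d_i\pm d_j)$ have the form $c(\epsilon)-c(f_{ij}\epsilon)$. So they have integer entries, and by Proposition~\ref{distances} they have squared Euclidean length $2$.

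It follows that the $d_i$ are pairwise orthogonal integer vectors of squared length $4$, all congruent modulo $2$. Having coordinate sum zero, each $d_i$ has exactly four non-zero entries, all equal to $\pm1$. By the congruence, these occupy the same four positions for every $i$. So the $d_i$ lie in a space of dimension three, which contradicts $r\geq4$.
\end{proof}

\section{Consequences for finite subgroups of $J$}\label{consequences}

\begin{lemma}\label{reduction}
Let $G\subset J$ be finite and $d=|G^+|$. Then $D^{G^+}=k_{q^d}(x_1,y_1)$, where $x_1\in k(y)x^l$, $y_1=y^n$ and $ln=d$. Any element of $G\setminus G^+$ acts on $x_1,y_1$ by an involution of the form \eqref{phi}, with $q^d$ in place of $q$.
\end{lemma}
\begin{proof}
The subgroup $G_1\subseteq G^+$ fixing $y$ multiplies $x$ by roots of unity in $k(y)$, and these lie in $k$. So $D^{G_1}=k_{q^l}(x^l,y)$ with $l=|G_1|$, by Lemma~\ref{diagonal}. The quotient $G^+/G_1$ is the Galois group of $k(y)/k(y^n)$, and it acts semilinearly on $k(y)x^l$. By Hilbert's Theorem~90 it fixes some non-zero $x_1\in k(y)x^l$. It then acts diagonally on $x_1,y$, and Lemma~\ref{diagonal} applies again.

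An element of $G\setminus G^+$ sends $y_1$ into $k^\times y_1^{-1}$. It sends $x_1$ to a $G^+$-invariant element of $k(y)x_1^{-1}$, that is, into $k(y_1)x_1^{-1}$. Its square lies in $G^+$.
\end{proof}

The element $x_1$ is unique up to a factor in $k(y_1)^\times$, so the integer $r(G)$ of the introduction is well defined.

\begin{theorem}\label{criterion}
Let $k$ be perfect and $q$ not a root of unity. For a finite group $G\subset J$ with $d=|G^+|$, the following are equivalent:
\begin{enumerate}[(i)]
\item $D^G\cong D_{q^d}$;
\item $D^G$ is a $q$-division ring;
\item $r(G)\leq3$;
\item $D^G$ is the division ring of a $k$-algebra Ore extension $F[\xi;\sigma,\partial]$, where $F$ is a commutative field and $\sigma$ is an automorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{reduction} we may assume $G=\langle\varphi_{a,g}\rangle$. Theorems~\ref{sufficient} and~\ref{necessary} show that (i), (ii) and (iii) are equivalent, and clearly (i) implies (iv).

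Assume (iv). Then $\bar F=F\otimes_k\bar k$ is a subfield of $\bar E$. The degree in $\xi$ filters $\bar E$, with associated graded ring $\bar F[\xi^{\pm1};\sigma]$. By Theorem~\ref{sufficient} over $\bar k$ we have $\bar E=\bar k_q(u,v)$, and after a monomial change of variables $\deg v=0$.

The leading terms $\hat u,\hat v$ of $u,v$ are units which $q$-commute. As the quantum torus is simple, the monomials in $\hat u,\hat v$ are linearly independent. So every leading term in $\bar E$ is a quotient of homogeneous Laurent polynomials in $\hat u,\hat v$. Since $\bar F$ is commutative, it follows that $\deg u=\pm1$, $\bar F=\bar k(\hat v)$ and $\sigma(\hat v)=q^{\pm1}\hat v$.

The $q$-eigenspace of $\sigma$ on $\bar F$ is spanned by $\hat v$ or $\hat v^{-1}$, and it is defined over $k$. Hence $F=k(Y)$ with $\sigma(Y)=qY$. The element $X=\xi Y-Y\xi$ has degree one and satisfies $XY=qYX$, which gives (i).
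\end{proof}

\begin{example}
Let $\operatorname{char}k\neq2$. Take $a=q^{-1}$ and $g=c^2-t^2$, where $c\in k\setminus\{0,\pm2\}$, so that
\[\varphi:\ x\mapsto\big(c^2-(y+y^{-1})^2\big)x^{-1},\quad y\mapsto q^{-1}y^{-1}.\]
If $c^2-4$ is not a square, the bad primes are $t\pm c$ and $t\pm2$. Otherwise there are none. So $D^\varphi$ is a $q$-division ring if and only if $c^2-4$ is a square in $k$. The case $c=1$ is the example in the introduction.

Applying this over finite extensions of $k$ shows that the isomorphism class of $D^\varphi$ determines the field $k(\sqrt{c^2-4})$. In particular, the involutions of $\mathbb Q_q(x,y)$ have infinitely many non-isomorphic fixed rings.
\end{example}

\begin{corollary}
Let $k$ be perfect and $q$ not a root of unity. Then $D^G$ is a $q$-division ring for every finite $G\subset J$ if and only if $k$ has no finite extension of even degree.
\end{corollary}
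\begin{proof}
The two labels at a root of a bad prime define a quadratic extension of its residue field. So if $k$ has no extension of even degree, then $r(G)=0$ for all $G$.

Otherwise some finite extension $L_0$ of $k$ has a quadratic extension $L$. Since $k$ is infinite, infinitely many $\alpha\in L\setminus L_0$ have norm one over $L_0$. Take $a=q^{-1}$, so that $b=1$. The minimal polynomial of each $\alpha+\alpha^{-1}$ is inert, and a product $g$ of four distinct such primes has $r\geq4$.
\end{proof}

We end with what our methods leave undecided.

\begin{questions}\
\begin{enumerate}
\item What replaces the condition $r\leq3$ when $k$ is imperfect, or when $q\neq1$ is a root of unity? In the second case it is still sufficient over a perfect field, by Theorem~\ref{sufficient}.
\item If $r\geq4$, does the isomorphism class of $D^\varphi$ determine $r$?
\item Is there an equally explicit criterion over a non-closed field for every finite subgroup of $Aut(D)$?
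\end{enumerate}
\end{questions}

\end{document}
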